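\documentclass[twoside,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title[No critical threshold for multi-D Euler-Poisson]{Absence of Critical Thresholds in the Multi-Dimensional Euler-Poisson Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pressureless Euler-Poisson equations have a critical threshold in one dimension: an open, pointwise condition on the initial density and velocity gradient guarantees global regularity. Similar thresholds are known for radial flows and for the restricted model. We prove that the full equations have no such threshold in any dimension $n\geq2$. Every smooth initial state with nonzero mass has a smooth perturbation whose density blows up in an arbitrarily short time. The perturbation changes neither the initial density nor the vorticity, and it changes the velocity by an arbitrarily small amount in $C^1$. The result holds for repulsive and attractive forces, with or without background and damping. The proof rests on a restricted dynamics which is exact across thin layers, on its invariants, and on trace dynamics.
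\end{abstract}

\maketitle

\section{Euler-Poisson Equations and Critical Thresholds}

We study the pressureless Euler-Poisson equations for a density $\rho\geq0$ and a velocity $u$,
\begin{equation}\label{EP}
\begin{gathered}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad
\partial_tu+u\cdot\nabla u+\nu u=\kappa E,\\
E=\nabla\phi,\qquad \Delta\phi=\rho-c .
\end{gathered}
\end{equation}
The force is repulsive for $\kappa>0$, as in a cold plasma, and attractive for $\kappa<0$, as in self-gravitating dust. The constant $c\geq0$ is the background and $\nu\geq0$ is a damping rate. We call smooth initial data $(\rho_0,u_0)$ \emph{admissible} in each of three settings:
\begin{itemize}
\item \emph{periodic flow}: $x\in\T^n$ and $c$ is the mean of $\rho_0$;
\item \emph{neutral flow}: $x\in\R^n$, $c>0$ and $\rho_0-c,\ u_0,\ E_0\in H^\infty(\R^n)$;
\item \emph{a finite cloud}: $\rho_0\in C_c^\infty(\R^n)$, $\nabla u_0$ is bounded with all its derivatives, and $E=\nabla\Gamma*\rho-cx/n$, where $\Gamma$ is the Newtonian kernel.
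\end{itemize}
We use the standard local theory. Admissible data have a unique smooth solution in the same class on a maximal interval $[0,T^*)$, and if $T^*<\infty$ then $\|\nabla u\|_\infty$ is unbounded there. This follows from the usual Sobolev or H\"older estimates for the transport system satisfied by $(\rho,\nabla u)$; see \cite[Ch.~3]{BCD} and \cite[Ch.~3--4]{MB}.

The velocity gradient $M:=\nabla u$ obeys the matrix Riccati equation
\begin{equation}\label{Ric}
\partial_tM+u\cdot\nabla M+M^2+\nu M=\kappa\nabla E,\qquad
\nabla E=\nabla\otimes\nabla\Delta^{-1}(\rho-c).
\end{equation}
When $n=1$ the \emph{Riesz matrix} $\nabla E$ is just $\rho-c$, and $(\rho,M)$ solves a closed system along each particle path. This led Engelberg, Liu and Tadmor \cite{ELT} to the notion of a \emph{critical threshold}. For instance, if $\kappa>0$ and $\nu=0$, a 1D solution with positive density is global exactly when, at every point,
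\begin{equation}\label{1D}
u_0'>-\sqrt{2\kappa\rho_0}\quad(c=0),\qquad\qquad
(u_0')^2<\kappa(2\rho_0-c)\quad(c>0).
\end{equation}

For $n\geq2$ the Riesz matrix is nonlocal. The approach of Liu and Tadmor \cite{LT02} is to keep only its local part, $(\rho-c)I/n$, and to analyze the resulting \emph{restricted} system through its eigenvalues and invariants. In this way thresholds were found for the restricted Euler-Poisson equations in 2D \cite{LT03} and 3D \cite{LL}. Liu, Tadmor and Wei \cite{LTW} combined spectral invariants with the dynamics of the traces $\tr M^k$, and found an open set of globally regular configurations for the 4D restricted Euler equations. The force also becomes local under radial symmetry, and radial thresholds were obtained in \cite{WTB,Tan,BL}.

Much less is known about \eqref{EP} itself. For attractive forces there are pointwise conditions for blowup at points where the vorticity vanishes \cite{ChaeT,ChengT}. For $\kappa,c>0$, $\nu=0$ and $n\neq1,4$, radial oscillations typically lose regularity however small they are, because their period depends on their amplitude \cite{Roz,CS}. This effect takes a long time and needs undamped oscillations. On the side of regularity, global solutions without symmetry are known for expanding flows \cite{DD} and for the related ion system \cite{EJW}, under smallness assumptions in higher norms.

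The question behind the restricted and radial models has thus remained open: does some condition of the type \eqref{1D} guarantee global regularity for the full multi-dimensional equations? We show that the answer is negative for all values of the parameters. We first record a scaling property, which is checked by substitution.

\begin{lem}\label{lem:scale}
If $(\rho,u)$ solves \eqref{EP} on $[0,\tau]$, then $(\rho(\tau t,x),\tau u(\tau t,x))$ solves \eqref{EP} on $[0,1]$ with $(\kappa,\nu)$ replaced by $(\tau^2\kappa,\tau\nu)$.
\end{lem}

On a short time interval the force is therefore weak. Our main result says that it can still cause a collapse, starting next to any initial state.

\begin{thm}\label{thm:main}
Let $n\geq2$, $\kappa\neq0$ and $\nu\geq0$. Let $(\rho_0,u_0)$ be admissible and let $B$ be an open ball on which $\rho_0>0$. For every $\eps>0$ there is $\Psi\in C_c^\infty(B)$ with $\|\nabla\Psi\|_{C^1}<\eps$ such that the smooth solution of \eqref{EP} with data $(\rho_0,u_0+\nabla\Psi)$ has lifespan $T^*<\eps$. Moreover, for some constant $C$,
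\begin{equation}\label{rate}
C^{-1}\leq (T^*-t)\,\|\rho(t)\|_\infty\leq C,\qquad 0\leq t<T^*.
\end{equation}
\end{thm}

To express this in terms of thresholds, fix $\rho_0$. Call a set $\Sigma$ of triples $(x,u,M)$ \emph{sub-critical} if all admissible data $(\rho_0,u_0)$ satisfying
\begin{equation}\label{Sig}
(x,u_0(x),\nabla u_0(x))\in\Sigma\qquad\text{for all }x
\end{equation}
have global smooth solutions. The set $\Sigma$ may depend on $\rho_0$ in any way, local or not. So \eqref{Sig} covers every pointwise condition on the initial eigenvalues, divergence, spectral gap, vorticity, density, field and Riesz matrix. In 1D, \eqref{1D} defines an open sub-critical set.

\begin{thm}\label{thm:none}
Let $n\geq2$, $\kappa\ne0$, and let $\Sigma$ be sub-critical. If admissible data satisfy \eqref{Sig}, then $(x,u_0(x),\nabla u_0(x))$ lies on the boundary of $\Sigma$ wherever $\rho_0(x)>0$. In particular, if $\Sigma$ is open and $\rho_0\not\equiv0$, then no data satisfy \eqref{Sig}. The same holds within any class of data with prescribed vorticity, such as potential flows.
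\end{thm}

The norm in Theorem \ref{thm:main} is optimal in the H\"older scale, since the lifespan is bounded below on bounded sets of $C^{1,\alpha}$ velocities. Our results do not exclude global regularity under conditions on higher norms. Nor do they decide whether blowup at late times is dense in smoother topologies.

Like \cite{LT02,LTW}, we work with a local closure, though a different one. Across a thin layer with unit normal $e$, the Riesz matrix changes by $e\otimes e$ times the change in density. This gives a restricted dynamics which, unlike the isotropic one, is realized by true solutions. Its invariants allow us to continue it smoothly through the collapse. We nest layers so that the initial gradient runs around small closed loops. The initial gradient returns after each loop, but the Riesz matrix at later times does not, and the accumulated difference drives one eigenvalue of $M$ to $-\infty$. The last moments before the blowup are controlled by trace dynamics, from which the nonlocal part of the force drops out.

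Several ingredients come from elsewhere. The unboundedness of Riesz transforms on $L^\infty$ underlies the norm inflation and ill-posedness results of \cite{BoL,EM} for incompressible fluids; here it produces an actual singularity from smooth data. Iterated laminates were used to disprove endpoint estimates in \cite{CFM}. The linearity of plane plasma waves in Lagrangian variables goes back to \cite{Daw}. Our amplitude equation is the analogue of those in \cite{CC,LH}, and such waves were nested in \cite{FH}. Constructions on successive scales lead to blowup for incompressible flow in \cite{CM,ABC}. The stability estimate \eqref{Loeper} is in the spirit of \cite{Loe}.

In \S2 we study the restricted dynamics of layers. Trace dynamics and a priori bounds are the subject of \S3. In \S4 we realize a single layer by a solution of \eqref{EP}, and in \S5 we prove Theorems \ref{thm:main} and \ref{thm:none}. Two estimates on the field are proved in the appendix.

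\section{Restricted dynamics across layers}

Let $X(t,a)$ be the flow of a smooth solution on $[0,1]$, and set $F:=D_aX$, $J:=\det F$. A dot denotes the time derivative at a fixed label $a$. Then $\rho\circ X=\rho_0/J$ and $M\circ X=\dot FF^{-1}$, and \eqref{Ric} becomes
\begin{equation}\label{F}
\ddot F+\nu\dot F=AF,\qquad A:=\kappa\,(\nabla E)\circ X,\qquad F(0)=I .
\end{equation}
In this section we follow one label $a_0$ and write $\mu:=\kappa\rho_0(a_0)$. Matrices carry the operator norm.

Let $\cof F$ be the cofactor matrix, which equals $JF^{-\top}$ when $J\neq0$. We use five directions, and an open set of matrices which contains all invertible ones:
\[
\cK:=\{e_1,\ e_1\pm e_2,\ 2e_1\pm e_2\},\qquad
\cU:=\{F\ |\ (\cof F)k\neq0\ \text{ for all }k\in\cK\}.
\]
For $F\in\cU$ and $k\in\cK$ put
\[
N_k:=(\cof F)k,\qquad \Pi_k:=\frac{N_k\otimes N_k}{|N_k|^2},\qquad
B_k:=\frac{N_k\otimes k}{|N_k|^2}.
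\]
The vector $N_k$ is normal to a material surface whose initial normal is $k$. Across such a surface we expect $F$ to change by a matrix $\xi\otimes k$, and the two quantities
\begin{equation}\label{inv}
N_k\qquad\text{and}\qquad S_k:=A-\frac{\mu}{J}\,\Pi_k
\end{equation}
to be \emph{invariant}. For now we use this rule only to define a system of ordinary differential equations. It is justified in \S4.

\begin{lem}\label{lem:alg}
For every vector $\xi$ we have $N_k(F+\xi\otimes k)=N_k(F)$. The function
\[
Q_k(F):=\frac{\Pi_{e_1}(F)-\Pi_k(F)}{\det F}
\]
extends smoothly to all of $\cU$, and $Q_kF=B_{e_1}-B_k$.
\end{lem}

\begin{proof}
We have $\det(F+v\otimes k)=\det F+N_k(F)\cdot v$ for all $v$. Differentiating in $v$ at $v=\xi$ gives the first claim. In $\cU$ the gradient $\cof F$ of the determinant does not vanish, so $\{\det F=0\}$ is a regular hypersurface. On it $\cof F$ has rank one, hence $\Pi_{e_1}=\Pi_k$. The quotient $Q_k$ is therefore smooth. Finally, $F^\top N_k=Jk$ gives $\Pi_kF=JB_k$. This proves the last identity for $J\ne0$, and it extends by continuity.
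\end{proof}

A \emph{state} is a pair $z=(M_0,S)\in\R^{n\times n}\times C([0,1];\R^{n\times n})$ for which the solution of
\begin{equation}\label{state}
\ddot F+\nu\dot F=SF+\mu B_{e_1}(F),\qquad F(0)=I,\quad\dot F(0)=M_0,
\end{equation}
exists and stays in $\cU$ on $[0,1]$. We allow $\det F$ to change sign. A smooth solution of \eqref{EP} has the state $(\nabla u_0(a_0),S_{e_1})$ at $a_0$, and \eqref{state} is then \eqref{F}.

Given a state, a direction $k\in\cK$ and an amplitude $h\in\R$, set $S_k:=S+\mu Q_k(F)$, in agreement with \eqref{inv}, and solve
\begin{equation}\label{xi}
\ddot\xi+\nu\dot\xi=S_k\xi,\qquad \xi(0)=0,\quad\dot\xi(0)=hk .
\end{equation}
Provided $F+\xi\otimes k$ stays in $\cU$, we define the \emph{layer} $(k,h)$ as the map
\begin{equation}\label{layer}
\cL_{k,h}(M_0,S):=\Big(M_0+hk\otimes k,\ \ S+\mu\big[Q_k(F)-Q_k(F+\xi\otimes k)\big]\Big).
\end{equation}
By Lemma \ref{lem:alg}, equation \eqref{state} can be written as $\ddot F+\nu\dot F=S_kF+\mu B_k(F)$, and $F+\xi\otimes k$ solves this equation with the same $S_k$. Hence $F+\xi\otimes k$ is the curve of the new state, and $N_k$, $S_k$ are indeed invariant. It follows that $\cL_{k,-h}$ is the inverse of $\cL_{k,h}$. The layer is a smooth function of $(\mu,\nu,h,M_0,S)$ on its open domain. Where $J\ne0$, it multiplies the Jacobian by $1+\beta$, with
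\begin{equation}\label{beta}
\beta:=N_k(F)\cdot\xi/J .
\end{equation}

We now consider two \emph{loops}, that is, sequences of layers which return $M_0$ to its starting value.

\medskip
\{i\} The layers $(e_1,h),\ (k,h'),\ (e_1,-h),\ (k,-h')$, applied in this order first with $k=e_1+e_2$ and then with $k=e_1-e_2$. The total increment of $S$ vanishes if one of $\mu,h,h'$ does. So it has the form $\mu hh'\,G_1$.

\medskip
\{ii\} The five layers $(2e_1\pm e_2,h'),\ (e_1\pm e_2,-h'),\ (e_1,-6h')$. The total increment of $S$ vanishes if $\mu$ or $h'$ does. So it has the form $\mu h'\,G_2$.

\medskip
\noindent
Here $G_1,G_2$ are smooth functions of $S$ and of the small parameters $(\mu,\nu,M_0,h,h')$. We need their values $G_j^0(S)$ when these parameters vanish and
\[
S=-q(t)Z,\qquad Z:=\diag(1,-1,0,\dots,0).
\]
In that case $F=\diag(f,g,1,\dots,1)$, where
\[
\ddot f=-qf,\qquad \ddot g=qg,\qquad f(0)=g(0)=1,\quad\dot f(0)=\dot g(0)=0 .
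\]
The two active eigenvalues of $M$ are $\lambda_1=\dot f/f$ and $\lambda_2=\dot g/g$, with spectral dynamics $\dot\lambda_1+\lambda_1^2=-q$ and $\dot\lambda_2+\lambda_2^2=q$. Note that $F\in\cU$ whenever $g>0$, whatever the sign of $f$. Let $\hat f,\hat g$ solve the same equations as $f,g$, with initial value $0$ and initial derivative $1$.

\begin{lem}\label{lem:loops}
If $g>0$ on $[0,1]$, then $G_j^0(-qZ)=-\gamma_j(q)Z$, where
\[
\gamma_1(q)=\frac{2\hat f\,[\,2\hat ffg-\hat g(g^2-f^2)\,]}{g^2(g^2+f^2)^2},\qquad
\gamma_2(q)=\frac{6f\,(g\hat g-f\hat f)}{g\,(g^2+f^2)(4g^2+f^2)} .
\]
\end{lem}

\begin{proof}
The $\mu$-derivative at $\mu=0$ of the increment of $S$ is the sum of the brackets in \eqref{layer}, computed with $S$ frozen. Let $k_\pm=\ell e_1\pm e_2$ with $\ell\in\{1,2\}$. For unit amplitude, \eqref{xi} gives $\xi_\pm=\ell\hat fe_1\pm\hat ge_2$. Since $N_{k_\pm}=\ell ge_1\pm fe_2$,
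\[
Q_{k_+}+Q_{k_-}=\frac{2f}{g(\ell^2g^2+f^2)}\,Z .
\]
In the direction $\xi_\pm\otimes k_\pm$ the projection $\Pi_{k_\pm}$ is constant, and the logarithmic derivative of $J$ is $\ell^2\hat f/f+\hat g/g$. The two derivatives of $\Pi_{e_1}$ cancel, because $\sum_\pm\xi_\pm\otimes k_\pm$ is diagonal. Hence
\begin{equation}\label{w}
-\sum_\pm DQ_{k_\pm}(F)[\xi_\pm\otimes k_\pm]=2w_\ell Z,\qquad
w_\ell:=\frac{\ell^2\hat fg+\hat gf}{g^2(\ell^2g^2+f^2)} .
\end{equation}
This is an algebraic identity in $f,g,\hat f,\hat g$, and it holds at $f=0$ by continuity.

A layer $(e_1,h)$ leaves $S$ unchanged, since $Q_{e_1}=0$, and replaces $f$ by $f+h\hat f$. Therefore $G_1^0=2\hat f\,(\partial_fw_1)Z$ and $G_2^0=2(w_2-w_1)Z$. These are the stated formulas.
\end{proof}

Repeating a loop many times amounts to solving $\partial_sq=\gamma_j(q)$. We use the first loop to create a small anisotropy and the second to amplify it.

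\begin{lem}\label{lem:flow}
There are $0<s_1<s_2$ and a continuous curve $q:[0,s_2]\to C([0,1])$, starting at $0$, such that $\partial_sq=\gamma_1(q)$ on $[0,s_1]$ and $\partial_sq=\gamma_2(q)$ on $[s_1,s_2]$. Along this curve $g>0$, and at its endpoint $f(1)<0$.
\end{lem}

\begin{proof}
Both $\gamma_j$ are smooth on the open set of those $q$ for which $g>0$. For small $q$ the functions $f,\ g,\ \hat f/t,\ \hat g/t$ are all $1+O(\|q\|_\infty)$, so $\gamma_1(q)=t^2(1+O(\|q\|_\infty))$. Thus $q\geq s_1t^2/2$ at some small $s=s_1>0$.

From there we solve $\partial_sq=\max\{\gamma_2(q),0\}$ for as long as $f>0$ on $[0,1]$. The bound $q\geq s_1t^2/2$ persists. Hence $g\geq1$, and $f$ is concave with $1-t\leq f\leq1$. The function $\hat f=f\int_0^tf^{-2}$ is nonnegative, hence concave, and so $\hat f\leq t$. Also $\hat g=g\int_0^tg^{-2}\leq g$, and $\hat g\geq t+s_1t^5/40$ by the equation for $\hat g$. Consequently
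\[
g\hat g-f\hat f\geq s_1t^5/40,\qquad 0\leq\gamma_2(q)\leq 3/2 .
\]
So we are in fact solving $\partial_sq=\gamma_2(q)$, and the solution continues until $f$ acquires a zero.

Suppose this never happens. By concavity $-\dot f(1/2)\leq2$, so
\[
\int_0^{1/2}q\,dt\leq2\int_0^{1/2}qf\,dt=-2\dot f(1/2)\leq4 .
\]
Gronwall's inequality gives $g\leq e^2$ on $[0,1/2]$. Then $\partial_sq\geq t^5/C$ on $[0,1/2]$ for all $s\geq s_1$, which contradicts the last display.

Hence $f$ acquires a zero at a first value $s_*$. By concavity, $f(1)=0$ and $f>0$ on $[0,1)$. The Wronskian gives $\hat f(1)=-1/\dot f(1)>0$, and variation of constants gives
\[
\partial_sf(1)=-\hat f(1)\int_0^1f^2\gamma_2(q)\,dt<0\qquad\text{at }s=s_* .
\]
It remains to continue $\partial_sq=\gamma_2(q)$ slightly beyond $s_*$.
\end{proof}

We conclude that layers can reverse the sign of the Jacobian while the initial gradient hardly moves.

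\begin{thm}\label{thm:chain}
There is $\eta>0$ with the following property. Suppose that
\[
0<|\mu|\leq\eta,\qquad 0\leq\nu\leq\eta,\qquad 0<h\leq\eta,\qquad |M_0|+\|S\|_\infty\leq\eta .
\]
Then there is a finite chain of states $z^i=(M_0^i,S^i)=\cL_{k_i,h_i}z^{i-1}$, starting at $z^0=(M_0,S)$, such that
\begin{equation}\label{size}
|h_i|\,|k_i|^2\leq6h,\qquad |M_0^i-M_0|\leq20h,
\end{equation}
and the last state has $\det F(1)<0$.
\end{thm}

\begin{proof}
Take $h'=h\operatorname{sign}\mu$, and put $\Delta_1=|\mu|h^2$, $\Delta_2=|\mu|h$. Apply the first loop $\lfloor s_1/\Delta_1\rfloor$ times, and then the second loop $\lfloor(s_2-s_1)/\Delta_2\rfloor$ times. The sum of $|h_i||k_i|^2$ over one loop is at most $20h$, which gives \eqref{size}.

Each loop is a step $S\mapsto S+\Delta_jG_j$. This is Euler's method for $\partial_sS=G_j^0(S)$, with errors $O(\eta)$ in the initial value and in the vector field. By Lemma \ref{lem:loops}, an exact solution is the curve $-qZ$ of Lemma \ref{lem:flow}. This curve is compact. Hence, on a fixed neighborhood of it and for small parameters, all layers of both loops are defined, and $G_1,G_2$ are bounded and Lipschitz. The discrete Gronwall inequality shows that the iterates follow the curve within $O(\eta)$. The final value of $\det F(1)$ is thus $f(1)g(1)+O(\eta)$, which is negative for small $\eta$.
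\end{proof}

\section{Trace dynamics and a priori bounds}

We return to the full equations. With $m_k:=\tr M^k$, the trace of \eqref{Ric} is $\dot m_1+m_2+\nu m_1=\kappa(\rho-c)$. Since $\dot J=m_1J$, this reads
\[
\ddot J+\nu\dot J=(m_1^2-m_2)J+\kappa(\rho_0-cJ).
\]
No singular integral appears here. Moreover, $(m_1^2-m_2)J$ is the second derivative of the determinant at $F$ in the direction $\dot F$, so it contains no negative power of $J$. Therefore
\begin{equation}\label{trace}
|\ddot J|\leq C\,(1+|\dot F|^2)\qquad\text{as long as $F$ is bounded}.
\end{equation}
It follows that $\dot J$ cannot change abruptly if $\dot F$ is square integrable in time. The aim of this section is to prove such a bound on $\dot F$ up to the collapse.

Let $\om$ be a large frequency. We write $[\,\cdot\,]$ for the H\"older seminorm of exponent $1/4$, and
\[
\|F\|_*:=\|F\|_\infty+\om^{-1/4}[F].
\]
Periodic functions and flows are lifted to $\R^n$. Fix a cutoff $\chi_0\in C_c^\infty$ equal to $1$ near the origin. Then $\Delta(\chi_0\Gamma)=\delta_0-H$ with $H\in C_c^\infty$. Since $\Delta E=\nabla\rho$, we have in all three settings
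\begin{equation}\label{split}
E=G*\rho+H*E,\qquad G:=\nabla(\chi_0\Gamma).
\end{equation}
The next lemma is proved in the appendix. Its point is that the power of $1/m$ is less than $3/2$.

\begin{lem}\label{lem:riesz}
Suppose that, at a given time,
\[
|F|\leq L,\qquad [F]\leq\om,\qquad J\geq m,\qquad \|\nabla(H*E)\|_{C^1}\leq L,
\]
where $0<m\leq1$. Then, with $C$ independent of $m$ and $\om$,
\[
\|\nabla E\|_\infty\leq Cm^{-5/4}\log\om,\qquad
\|AF\|_*\leq Cm^{-5/4}(\log\om)\,(1+\|F\|_*).
\]
\end{lem}

Because \eqref{F} is of second order, the factor $\log\om$ costs less than any power of $\om$.

\begin{lem}\label{lem:gron}
Let $0<t_1\leq t_*\leq2$, and let $y\geq0$ be continuous on $[0,t_1)$ with
\[
y(t)\leq y_0+C\log\om\int_0^t(t-s)(t_*-s)^{-5/4}y(s)\,ds .
\]
Then $y\leq y_0\exp\big(C'(\log\om)^{3/4}\big)=y_0\,\om^{o(1)}$, where $C'$ depends only on $C$.
\end{lem}

\begin{proof}
With $r=\sqrt{\log\om}$ we have
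\[
(t-s)e^{-r(t-s)}\leq\min\{t_*-s,\,1/r\}\leq r^{-1/2}(t_*-s)^{1/2}.
\]
Apply Gronwall's inequality to $e^{-rt}y(t)$, with the integrable kernel $C(\log\om)^{3/4}(t_*-s)^{-3/4}$.
\end{proof}

\begin{lem}\label{lem:apriori}
Fix $\rho_0$ and $L\geq2$. Consider a smooth solution on $[0,t_1)$ with $\|\nabla u_0\|_*\leq L$, and with $\|u_0\|_{L^2}\leq L$ in the neutral case. Suppose that for some $t_*\in[t_1,2]$,
\[
|F|\leq L,\qquad J\geq(t_*-t)/L\qquad\text{on }[0,t_1).
\]
Then, uniformly over such solutions as $\om\to\infty$,
\begin{equation}\label{apriori}
\begin{aligned}
\|F\|_*&\leq\om^{o(1)},&\qquad \|\dot F\|_*&\leq\om^{o(1)}(t_*-t)^{-1/4},\\
\|\ddot F\|_*&\leq\om^{o(1)}(t_*-t)^{-5/4},&\qquad \|\nabla E\|_\infty&\leq C(t_*-t)^{-5/4}\log\om .
\end{aligned}
\end{equation}
In addition, $\|\nabla(H*E)\|_{C^1}\leq C$.
\end{lem}

\begin{proof}
For periodic flows and finite clouds, the last bound follows from the conservation of mass. In the neutral case, \eqref{EP} gives
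\[
\frac{d}{dt}\int(\rho|u|^2+|E|^2)\,dx\leq C\Big|\int\rho u\cdot E\,dx\Big|
\leq C\|\rho\|_\infty^{1/2}\int(\rho|u|^2+|E|^2)\,dx .
\]
Since $\|\rho\|_\infty^{1/2}\leq C(t_*-t)^{-1/2}$ is integrable, $E$ is bounded in $L^2$, and the bound follows again.

As long as $[F]\leq\om$, Lemma \ref{lem:riesz} applies with $m=(t_*-t)/L$. The Duhamel kernel of $\partial_t^2+\nu\partial_t$ lies between $0$ and $t-s$. So \eqref{F} and Lemma \ref{lem:gron} give $1+\|F\|_*\leq\om^{o(1)}$. In particular $[F]\leq\om^{1/4+o(1)}$, and by continuity the condition $[F]\leq\om$ never fails. The other bounds follow from Lemma \ref{lem:riesz} and one integration of \eqref{F}.
\end{proof}

\section{A single layer: regularity and finite time blowup}

Fix a smooth solution on $[0,1]$ with data $(\rho_0,\bar u_0)$, and mark its quantities by a bar. Let $\rho_0(a_0)>0$, and let $\bar z$ be the state at $a_0$. Given $k\in\cK$ and $h\in\R$, solve \eqref{xi} along every particle path, that is,
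\begin{equation}\label{xia}
\ddot\xi+\nu\dot\xi=\kappa\Big((\nabla\bar E)\circ\bar X-\frac{\rho_0}{\bar J}\,\Pi_k(\bar F)\Big)\xi,
\qquad \xi(0,a)=0,\quad\dot\xi(0,a)=hk .
\end{equation}
Define $\beta(t,a)$ by \eqref{beta}. Let $\chi$ be a smooth cutoff with $0\leq\chi\leq1$ and $\chi(a_0)=1$. We keep $\rho_0$ and perturb the velocity to
\begin{equation}\label{data}
u_0:=\bar u_0-\om^{-2}h\,\nabla(\chi\cos\vt),\qquad \vt:=\om\,k\cdot(a-a_0).
\end{equation}
Thus $\nabla u_0=\nabla\bar u_0+h\chi\cos\vt\;k\otimes k+O(1/\om)$.

\begin{thm}\label{thm:layer}
The following hold if $\chi$ is supported close enough to $a_0$ and $\om$ is then taken large enough.

\{i\} If $\max_t|\beta(t,a_0)|<1$, the solution with data \eqref{data} is smooth on $[0,1]$. Its state at $a_0$ converges to $\cL_{k,h}\bar z$ as $\om\to\infty$.

\{ii\} If $\max_t|\beta(t,a_0)|>1$, and $\pm1$ are regular values of $\beta(\cdot,a_0)$, then $T^*<1$ and \eqref{rate} holds.
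\end{thm}

We prepare the proof with two facts about the field. Put $p:=4n$. The projection $\cP:=\nabla\Delta^{-1}\nabla\cdot$ is bounded on $L^p$. For a diffeomorphism $Y$, let $E_Y$ be the field of the density obtained by pushing $\rho_0$ forward by $Y$. If $Y_\theta=Y_0+\theta W$, $0\leq\theta\leq1$, are diffeomorphisms, then the continuity equation in $\theta$ gives
\begin{equation}\label{flux}
E_{Y_1}-E_{Y_0}=-\cP V,\qquad
V:=\int_0^1\Big(\frac{\rho_0W}{\det DY_\theta}\Big)\circ Y_\theta^{-1}\,d\theta .
\end{equation}
If $\det DY_\theta\geq m$, then $\|V\|_p\leq Cm^{1/p-1}\|W\|_p$, and therefore
\begin{equation}\label{Loeper}
\|(E_{Y_1}-E_{Y_0})\circ Y_0\|_p\leq Cm^{-1}\|W\|_p .
\end{equation}
All maps used below have bounded derivative and Jacobian bounded below, so they are diffeomorphisms by Hadamard's theorem.

The second fact concerns the approximate flow
\begin{equation}\label{Y}
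Y:=\bar X+\om^{-1}\chi\,\xi\sin\vt .
\end{equation}
With $b:=\chi\beta$, it satisfies
\begin{equation}\label{JY}
\det DY=\bar J\,(1+b\cos\vt)+O(1/\om),
\end{equation}
and this expansion may be differentiated in time. The next lemma is proved in the appendix.

\begin{lem}\label{lem:res}
At any time when $m:=1-\max_a|b|\geq\om^{-1/2}$,
\[
\|\ddot Y+\nu\dot Y-\kappa E_Y\circ Y\|_p\leq C\om^{-2}m^{-4}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
\emph{Step 1. The choice of $\chi$.} We take $\rho_0>0$ on $\supp\chi$. In case \{i\} we take the support so small that $\max|b|<1$, and we set $t_*:=2$, $t_\om:=1$.

In case \{ii\}, $|\beta(t,a_0)|$ first reaches $1$ at some $t_0\in(0,1)$, with positive derivative. Hence for a small $\delta\in(0,1/4)$, and for $\chi$ of small enough support,
\begin{equation}\label{transv}
t\leq t_0\ \text{ and }\ |b|\geq1-2\delta\qquad\Longrightarrow\qquad\partial_t|b|\geq6\delta .
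\end{equation}
Let $t_*\leq t_0$ be the first time at which $\max_a|b|=1$, and set $t_\om:=t_*-\om^{-1/40}$.

From now on $\chi$ is fixed, and constants do not depend on $\om$. In both cases
\begin{equation}\label{mb}
1-\max_a|b|\geq(t_*-t)/C,\qquad t_*-t\geq\om^{-1/40}\qquad\text{on }[0,t_\om].
\end{equation}

\emph{Step 2. Approximation up to time $t_\om$.} Let $X$ be the true flow and $W:=X-Y$. Then $W(0)=0$ and $\|\dot W(0)\|_p\leq C\om^{-2}$. Also $W(t)\in L^p$, since $E-\bar E\in L^p$ and $\nabla E$ is bounded. Let $[0,t_1)\subset[0,t_\om)$ be the maximal interval on which the solution exists and
\begin{equation}\label{boot}
\|DW\|_\infty\leq\om^{-1/30}.
\end{equation}
On this interval $F$ is bounded. By \eqref{JY} and \eqref{mb}, $\det D(Y+\theta W)\geq(t_*-t)/C$ for $0\leq\theta\leq1$. So Lemma \ref{lem:apriori} applies. Write
\[
E\circ X-E_Y\circ Y=(E\circ X-E\circ Y)+(E-E_Y)\circ Y .
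\]
We bound the first term by \eqref{apriori} and the second by \eqref{Loeper}. With Lemma \ref{lem:res} this gives
\[
\|\ddot W+\nu\dot W\|_p\leq C(\log\om)(t_*-t)^{-5/4}\|W\|_p+C\om^{-19/10}.
\]
Lemma \ref{lem:gron} yields $\|W\|_p\leq\om^{-19/10+o(1)}$. Since $(t_*-t)^{-5/4}\leq\om^{1/32}$, it follows that
\[
\|W\|_p+\|\dot W\|_p+\|\ddot W\|_p\leq\om^{-7/4}.
\]
On the other hand, \eqref{apriori} and \eqref{Y} give
\[
[DW]\leq\om^{1/4+o(1)},\qquad [D\dot W]+[D\ddot W]\leq\om^{1/4+1/32+o(1)} .
\]
Mollification at scale $r$ shows that $\|Dv\|_\infty\leq C(r^{1/4}[Dv]+r^{-5/4}\|v\|_p)$. Taking $r=\om^{-6/5}$ we obtain
\begin{equation}\label{close}
\|DW\|_\infty\leq\om^{-1/20+o(1)},\qquad \|D\dot W\|_\infty+\|D\ddot W\|_\infty=o(1).
\end{equation}
This improves \eqref{boot} and shows that $\dot FF^{-1}$ is bounded on $[0,t_1)$. Hence the solution exists on $[0,t_\om]$ and satisfies \eqref{close} there.

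In case \{i\} we have $DY(t,a_0)=\bar F+\xi\otimes k$, which is the curve of the state $\cL_{k,h}\bar z$. By \eqref{close}, $F(\cdot,a_0)$ converges to this invertible curve in $C^2([0,1])$. Solving \eqref{state} for $S$, we see that the states converge. This proves \{i\}.

\emph{Step 3. The collapse in case \{ii\}.} Put $j:=J/\bar J$. At time $t_\om$, \eqref{JY} and \eqref{close} give
\[
j=1+b\cos\vt+O(\om^{-1/30}),\qquad \partial_tj=\dot b\cos\vt+o(1).
\]
Let $\cC:=\{a\ |\ j(t_\om,a)\leq\delta\}$, a compact subset of $\supp\chi$. On $\cC$ we have $-b\cos\vt\geq1-2\delta$. In particular $|\cos\vt|\geq1/2$, and \eqref{transv} gives $\partial_tj(t_\om)\leq-2\delta$ there. Within distance $O(1/\om)$ of a point where $|b(t_*,\cdot)|=1$, there is a label with $\cos\vt=-\operatorname{sign}b$. Therefore
\begin{equation}\label{minj}
\min_\cC j(t_\om,\cdot)\leq C\om^{-1/40}.
\end{equation}

Now let $[t_\om,t_1)\subset[t_\om,1)$ be the maximal interval on which the solution exists and
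\begin{equation}\label{boot2}
\|F(t)-F(t_\om)\|_\infty\leq1,\qquad \|\partial_tj(t)-\partial_tj(t_\om)\|_\infty\leq\delta .
\end{equation}
On this interval $j>0$, and $\partial_tj\leq-\delta$ on $\cC$. Thus $j\geq\delta(t_1-t)$ on $\cC$, and \eqref{minj} gives
\begin{equation}\label{short}
t_1-t_\om\leq C\om^{-1/40}.
\end{equation}
In particular $t_1<1$, and $j\geq\delta/2$ outside $\cC$. For $t\leq t_\om$, \eqref{short} gives $t_1-t\leq C(t_*-t)$. Altogether, $J\geq(t_1-t)/C$ on the whole of $[0,t_1)$.

Lemma \ref{lem:apriori} now applies with $t_1$ in the role of $t_*$, and it gives $|\dot F|\leq\om^{o(1)}(t_1-t)^{-1/4}$. By the trace dynamics \eqref{trace},
\[
|\partial_t^2j|\leq\om^{o(1)}(t_1-t)^{-1/2}.
\]
We integrate these two bounds and use \eqref{short}. Both left-hand sides in \eqref{boot2} are then at most $\om^{-1/80+o(1)}$. So neither condition in \eqref{boot2} fails at $t_1$, and $t_1=T^*$.

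It remains to prove \eqref{rate}. The upper bound follows from $J\geq(T^*-t)/C$. Since $\partial_tj$ is bounded, $j$ extends continuously to $t=T^*$. If it had no zero in $\cC$ at that time, $J$ would be bounded below on $[0,T^*)$. Then Lemma \ref{lem:riesz} would bound $\nabla E$, hence $\dot F$ and $\nabla u$, and the solution would continue. So $j(T^*,a)=0$ for some $a\in\cC$. At this label $\rho_0>0$ and $J\leq C(T^*-t)$, which gives the lower bound.
\end{proof}

\section{Nested layers: absence of critical thresholds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a_0$ be the center of $B$. It suffices to achieve $\|\nabla^2\Psi\|_\infty<\eps$, since this norm controls $\nabla\Psi$ on $C_c^\infty(B)$. Choose $\tau<\eps$ such that the given solution is smooth on $[0,\tau]$, and rescale it to $[0,1]$ by Lemma \ref{lem:scale}. For the rescaled problem, $\mu\neq0$ and $S$ are $O(\tau^2)$, while $\nu$ and $M_0$ are $O(\tau)$. Put $h:=\eps\tau/50$, and fix $\tau$ so small that Theorem \ref{thm:chain} applies. It is enough to produce blowup before time $1$ for the rescaled problem, with $\|\nabla^2\Psi\|_\infty\leq40h$.

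Let $z^i$ be the chain of Theorem \ref{thm:chain}, and let $\beta_i$ be the function \eqref{beta} of its $i$-th layer. This layer multiplies $J$ by $1+\beta_i$. The Jacobian is positive on $[0,1]$ for $z^0$ but not for the last state. Hence there is a first index $i_*$ with $\max_t|\beta_{i_*}|\geq1$, and $J>0$ for all $z^i$ with $i<i_*$.

We claim that for each $i<i_*$ there are potentials $\Psi^i\in C_c^\infty(B)$ with $\|\nabla^2\Psi^i\|_\infty\leq40h$, whose solutions are smooth on $[0,1]$ and have states at $a_0$ arbitrarily close to $z^i$. For $i=0$ take $\Psi^0=0$. Assume the claim for $i-1$. If the state is close enough to $z^{i-1}$, then \eqref{size} gives
\begin{equation}\label{near}
|\nabla^2\Psi^{i-1}|\leq21h\qquad\text{in a neighborhood of }a_0,
\end{equation}
and the layer $(k_i,h_i)$ satisfies the hypothesis of Theorem \ref{thm:layer}\{i\}. We add the perturbation \eqref{data}, with $\chi$ supported in $B$ and in this neighborhood. It changes the Hessian by at most $6h+O(1/\om)$ there, and not at all elsewhere. Since $\cL_{k_i,h_i}$ is continuous, the claim follows for $i$.

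Finally, take a solution whose state is so close to $z^{i_*-1}$ that \eqref{near} holds with $i=i_*$, and that the layer $(k_{i_*},h_{i_*})$ has $\max_t|\beta(t,a_0)|>1/2$. The function $\beta$ is linear in the amplitude. By Sard's theorem there is $r\in(2,3)$ for which the layer $(k_{i_*},rh_{i_*})$ satisfies the hypothesis of Theorem \ref{thm:layer}\{ii\}. We add this layer as before. It changes the Hessian by at most $18h+O(1/\om)$, so the total stays below $40h$. The resulting solution blows up before time $1$ and satisfies \eqref{rate}. Only finitely many layers were used, so $\Psi\in C_c^\infty(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
Suppose that $\rho_0(x_0)>0$ and that $(x_0,u_0(x_0),\nabla u_0(x_0))$ is an interior point of $\Sigma$. Apply Theorem \ref{thm:main} with a small ball around $x_0$ and a small $\eps$. The perturbed data still satisfy \eqref{Sig}, and they have the same density and vorticity. Their solution blows up, so $\Sigma$ is not sub-critical.
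\end{proof}

\section{Appendix}

We prove the two estimates on the field that were used in \S3 and \S4.

\medskip
\noindent\{i\} \emph{Proof of Lemma \ref{lem:riesz}.} The map $X$ is $L$-Lipschitz and $X^{-1}$ is $C/m$-Lipschitz. Since $\rho\circ X=\rho_0/J$,
\[
\|\rho\|_\infty\leq C/m,\qquad [\rho]\leq C\om\,m^{-3}.
\]
The kernel $G$ has compact support and satisfies $|\nabla^iG(x)|\leq C|x|^{1-n-i}$, and $\nabla G$ has mean zero on small spheres. We use the second bound on $\rho$ at distances below $(m^3/\om)^4$, and the first at larger distances. This gives
\begin{equation}\label{trunc}
\sup_{x,\ r>0}\Big|\int_{|x-y|>r}\nabla G(x-y)\rho(y)\,dy\Big|\leq\frac Cm\log\frac\om m\leq Cm^{-5/4}\log\om .
\end{equation}
The matrix $\nabla(G*\rho)$ is the sum of $\rho I/n$ and the limit of these integrals as $r\to0$. By \eqref{split}, the bounds on $\|\nabla E\|_\infty$ and $\|AF\|_\infty$ follow.

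It remains to estimate the H\"older seminorm of $AF=\kappa D_a(E\circ X)$. The term $H*E$ contributes at most $C(1+[F])$. For the other term, write
\[
(G*\rho)(X(a))=\int G\big(X(a)-X(a+a')\big)\rho_0(a+a')\,da'
\]
and differentiate in $a_i$ under the integral. With $x=X(a)$, $v:=(\partial_iX)\circ X^{-1}$ and $\sigma:=(\partial_i\rho_0/J)\circ X^{-1}$, the derivative is
\[
R(x)+(G*\sigma)(x),\qquad R(x):=\int\nabla G(x-y)\,\big(v(x)-v(y)\big)\rho(y)\,dy .
\]
We have $[G*\sigma]\leq C\|\sigma\|_\infty\leq C/m$ and $[v]\leq Cm^{-1/4}[F]$.

Let $x'=X(a')$ and $d:=|x-x'|\leq L|a-a'|$. The ball $|y-x|<2d$ contributes at most $C[v]\,\|\rho\|_\infty d^{1/4}$ to each of $R(x)$ and $R(x')$. Outside this ball, the difference of the two integrands is $\rho(y)$ times
\[
\big(\nabla G(x-y)-\nabla G(x'-y)\big)\big(v(x')-v(y)\big)+\nabla G(x-y)\big(v(x)-v(x')\big).
\]
The first term is at most $C[v]\,d\,|x-y|^{-n-3/4}$, so it also contributes $C[v]\,\|\rho\|_\infty d^{1/4}$. For the second we use \eqref{trunc} and $|v(x)-v(x')|\leq[F]\,|a-a'|^{1/4}$. Hence
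\[
[AF]\leq Cm^{-5/4}(\log\om)(1+[F]),
\]
and multiplication by $\om^{-1/4}$ completes the proof. \qed

\medskip
\noindent\{ii\} \emph{Proof of Lemma \ref{lem:res}.} Fix the time. We write $\xi$ for $\chi\xi$, and regard $\xi$, $b$ and $\Pi:=\Pi_k(\bar F)$ as functions of $x=\bar X(a)$. Let $\Theta(x):=k\cdot(a-a_0)$ and $K:=\nabla\Theta=N_k/\bar J$. Then $\vt=\om\Theta(x)$, $b=K\cdot\xi$, and $\Pi$ is the projection onto $K$. We apply \eqref{flux} to the segment from $\bar X$ to $Y$, that is, to the maps
\[
x\mapsto y=x+\theta\om^{-1}\xi(x)\sin\vt,\qquad 0\leq\theta\leq1 .
\]
Their Jacobian is $1+\theta b(y)\cos\vt+O(1/\om)\geq m/2$, and
\[
\om\Theta(y)=\vt+\theta b(y)\sin\vt+O(1/\om).
\]
For $|b|\leq1-m$, define $\vt_\theta(b,\zeta)$ by $\vt_\theta+\theta b\sin\vt_\theta=\zeta$. This function is $1/m$-Lipschitz in $\zeta$, so
\begin{equation}\label{phase}
\vt=\vt_\theta\big(b(y),\om\Theta(y)\big)+O(\om^{-1}m^{-1}).
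\end{equation}
Implicit differentiation gives $\partial_\theta(\theta\sin\vt_\theta)=\sin\vt_\theta/(1+\theta b\cos\vt_\theta)$. The integral in \eqref{flux} can therefore be evaluated:
\[
V(y)=\om^{-1}v(y)\sin\vt_1+O(\om^{-2}m^{-3}),\qquad v:=\bar\rho\,\xi .
\]
Here and below, $\vt_1$ is evaluated at $(b(y),\om\Theta(y))$. The pointwise errors are supported in a fixed bounded set.

To compute $\cP V$, let $U(b,\zeta):=-\cos\vt_1+\frac b2\sin^2\vt_1$. Then $\partial_\zeta U=\sin\vt_1$, while $U$ and $\partial_bU=-\frac12\sin^2\vt_1$ are bounded. The skew matrix $\Omega:=(v\otimes K-K\otimes v)/|K|^2$ satisfies $\Omega K=(I-\Pi)v$. Thus
\begin{align*}
\Pi v\,\sin\vt_1&=\om^{-1}\nabla\big(U\,v\cdot K/|K|^2\big)+O(1/\om),\\
(I-\Pi)v\,\sin\vt_1&=\om^{-1}\nabla\cdot(U\Omega)+O(1/\om),
\end{align*}
where the divergence is taken row by row. The operator $\cP$ fixes the gradient in the first line. It annihilates the divergence-free field $\nabla\cdot(U\Omega)$ in the second. Consequently
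\[
E_Y=\bar E-\om^{-1}\bar\rho\,\Pi\xi\,\sin\vt_1+O_{L^p}(\om^{-2}m^{-3}).
\]
We now compose with $Y$, which costs a factor $Cm^{-1/p}$ in $L^p$. By \eqref{phase} with $\theta=1$ and Taylor's formula,
\[
E_Y\circ Y=\bar E(x)+\om^{-1}\big(\nabla\bar E-\bar\rho\,\Pi\big)(x)\,\xi(x)\sin\vt+O_{L^p}(\om^{-2}m^{-4}).
\]
By \eqref{EP} and \eqref{xia}, $\kappa$ times the sum of the first two terms is exactly $\ddot Y+\nu\dot Y$. \qed

\end{document}
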